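\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\maj}{maj}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{The Computational Power of Growing Populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engineered bacteria keep dividing while they compute. Birth systems model this by chemical reaction networks in which every species duplicates. They are known to solve approximate majority and, under an external schedule, to evaluate Boolean circuits. We determine their computational power. Pairwise reactions can compute a partial predicate on $n$ input cells with high probability if and only if some Turing-computable predicate agrees with it on a small box at each input. The sides of the box are given by an explicit formula. They have length $\Theta(\log n/\log\log n)$ for abundant species, and this is also the optimal gap for majority over all protocols. Our protocols have constantly many species, use no leader and no external clock, and tolerate unequal and adversarially changing growth rates. If only division may create cells, we show that time equals randomized space up to a polylogarithmic input gap, so that polynomial time equals PSPACE. Finally, we prove that Turing universality persists at constant density, for every common division rate and under continual adversarial corruption of cells.
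\end{abstract}

\section{Introduction}

A single cell can host only a small genetic circuit, so synthetic biologists spread computations over populations of communicating cells~\cite{regot,tamsir}. Unlike the nodes of a classical distributed system, these cells reproduce during the computation. Every count drifts, every distinguished cell is sooner or later copied, and any difference in growth rates favors some states over others.

Cho, F\"ugger, Hopper, Kushwaha, Nowak, and Soubeyran~\cite{cho} captured this situation by \emph{birth systems}, which are stochastic chemical reaction networks (CRNs) with an obligatory reaction $X\to2X$ for each species. They showed that the reaction $A+B\to\emptyset$ finds the majority among $n$ cells if the gap is $\Omega(\sqrt{n\log n})$, and they used it to amplify the outputs of \textsc{Nand} gates. Their circuits need separate species for each gate and are run one layer at a time. They assume a common growth rate and leave natural selection open. In this work we answer the general question behind their constructions: what can an autonomous growing population compute?

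\paragraph{Computation without duplication.}
Population protocols stably compute exactly the semilinear predicates~\cite{aaer}. With a random scheduler and a small error they simulate machines of logarithmic space, which is all the memory that a fixed population has~\cite{aadfp,aae}. Kosowski and Uzna\'nski~\cite{ku} gave fast leaderless protocols with constantly many states, and G\k{a}sieniec, Grodzicki, and Stachowiak~\cite{ggs} recently simulated word-RAM programs with polylogarithmically many states. CRNs that create molecules simulate Turing machines with small error, as shown by Soloveichik \emph{et al.}~\cite{scwb}. Their simulation keeps the machine state in a single molecule and the memory in exact counts, and duplication destroys both.

\paragraph{Consensus in growing populations.}
Later work on microbial populations has concentrated on majority. Andaur \emph{et al.}~\cite{andaur} treated resource-limited growth. F\"ugger, Nowak, and Rybicki~\cite{fnr} proved that a gap of $O(\log^2n)$ suffices for the protocol of~\cite{cho}, even with cell deaths, and that it needs a gap of $\Omega(\sqrt{\log n})$. These bounds concern particular two-species protocols. Goldwasser \emph{et al.}~\cite{goss} study agents that decide for themselves when to divide, with the aim of stabilizing their number. We know of no earlier universality result for birth systems and of no characterization of their power.

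\paragraph{The power of birth systems.}
We prove three results.
\begin{itemize}
\item[(i)] We characterize the predicates that birth systems compute with high probability (Theorem~\ref{thm:main}). There are two obstructions only: Turing computability, and the few divisions that happen before the input can be read. We determine the size of the second up to a constant factor, for every input. Leaders and equal growth rates add no power. As a special case, the optimal gap for majority is $\Theta(\log n/\log\log n)$.
\item[(ii)] The protocol in (i) has one reaction of the form $S+R\to S+R+R'$, as do the gates of~\cite{cho}. Without it, the protocol is a population protocol whose agents divide. It still computes every computable predicate, now up to a polylogarithmic gap. Its running time is proportional to the space that the predicate needs, and this is optimal (Theorem~\ref{thm:space}).
\item[(iii)] In the model of~\cite{cho} the volume is fixed, so that interactions become faster as the population grows. Universality does not depend on this. It also holds at constant density, for an arbitrarily large common division rate, with one-way reactions only, and against an adversary who rewrites $N^{1-\eta}$ of the $N$ cells in every time unit (Theorem~\ref{thm:density}).
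\end{itemize}

The constructions store a Turing machine in the \emph{fractions} of cells that carry certain bits. Divisions disturb these fractions only by $N^{-\Omega(1)}$, so they can hold $\Theta(\log N)$ digits. The machine measures the current population, adjusts its tape and its clock to it, and so gains memory as the population grows. The error probabilities of its infinitely many steps are summable.

Several ingredients have a history. Stacks stored as real numbers go back to Siegelmann and Sontag~\cite{ss}, and the simulation of discrete steps by alternating flows to Branicky~\cite{branicky}; see~\cite{gcb,fages} for polynomial equations and deterministic CRNs, and~\cite{ab,bb} for the relation between precision and space. Population protocols were used to implement differential equations in~\cite{bfk,hh}. Oscillators whose period is logarithmic in a small source term appear in~\cite{dk,ku}. Queries by epidemic, comparison by cancelling and doubling, and leader election by coin tosses are standard~\cite{aae,ku}. What we add is a bounded system that regulates its own precision and runs forever under noise, a way to read an input that is dividing, and the matching lower bound.

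\paragraph{Organization.}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:power} states the characterizations and proves their negative parts. Section~\ref{sec:machine} builds the machine, and Section~\ref{sec:protocol} completes it to the universal protocol. Section~\ref{sec:density} treats constant density and faults, and Section~\ref{sec:conclusion} concludes.

\section{Model}\label{sec:model}

For $x\in\IN^d$ we write $|x|=\sum_ix_i$. An event holds \emph{with high probability} if its probability is $1-O(n^{-c})$ for some $c>0$, where $n$ is the number of input cells. We always assume that $n$ is large enough.

\subsection{Chemical Reaction Networks}

A CRN consists of finitely many species and reactions. We call its individuals \emph{cells}. All reactions have at most two reactants and rational rate constants. We use stochastic mass-action kinetics in unit volume: a reaction with rate constant $\delta$ occurs at rate $\delta$ for every set of cells that matches its reactants.

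\subsection{Birth Systems}

In a birth system, each cell of species $X$ also duplicates at rate $\gamma_X(t)$. A \emph{growth environment} consists of constants $0<\gamma\le\Gamma$ and rates $\gamma_X(t)\in[\gamma,\Gamma]$, which an adversary may choose depending on the past. It is \emph{neutral} if all rates equal one rational constant, as in~\cite{cho}. Constants in asymptotic notation may depend on $\gamma$ and $\Gamma$, but protocols do not.

A \emph{protocol} is a CRN with input species $I_1,\dots,I_d$, fixed initial counts for the other species, and an output bit for every species. We require that almost surely only finitely many reactions happen in finite time. The protocol is \emph{leaderless} if the fixed initial counts are zero. It is \emph{conservative} if no reaction other than duplication increases the number of cells. On input $x\in\IN^d$ it starts with $x_i$ cells of species $I_i$, and we put $n=|x|$.

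Let $f$ be a partial function from $\IN^d$ to $\{0,1\}$. The protocol \emph{computes $f$ in time $T$} if for $x\in\dom f$, with high probability, at all times $t\ge T(n)$ the population is nonempty and all cells output $f(x)$.

\subsection{Rounds}

We describe our own reactions by an ordered pair of distinct cells, a \emph{sender} and a \emph{receiver}. Let $N$ be the current number of cells. We measure time in \emph{rounds} $\tau$, defined by $d\tau=N\,dt$. Per round, each ordered pair performs a reaction with constant $\delta$ at rate $\delta/N$, and each cell duplicates at a rate in $[\gamma/N,\Gamma/N]$. Derivatives and drifts refer to rounds. For a function $\phi$ of the state of a cell, $\av\phi$ is its average over the population.

We use a standard consequence of Dynkin's formula. If a process $\Psi\ge0$ has drift at most $-c\Psi+A$ until a stopping time $\sigma$, then
\begin{equation}\label{eq:drift}
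\IE\big[\Psi(\tau)\mathbf 1_{\sigma>\tau}\big]\le e^{-c\tau}\Psi(0)+A/c .
\end{equation}
We also use Freedman's inequality in continuous time~\cite{vdg}: a martingale that starts at $0$, has jumps at most $b$, and has predictable quadratic variation at most $V$ leaves $[-u,u]$ with probability at most $2\exp(-u^2/(2V+2bu))$.

\section{Computational Power}\label{sec:power}

For $x\in\IN^d$ with $n=|x|\ge3$, define
\[
\Delta_i(x)=\frac{\ln n}{\ln(n/x_i)+\ln\ln n},\qquad
B_\varepsilon(x)=\{x+k: k\in\IN^d,\ k_i\le\varepsilon\Delta_i(x)\text{ for all }i\},
\]
where $\Delta_i(x)=0$ if $x_i=0$. If $x_i=\Omega(n)$, the box has side $\Theta(\log n/\log\log n)$ in direction $i$. If $x_i<n^{1-\varepsilon}$, it has side $0$.

\begin{thm}\label{thm:main}
For a partial function $f$ from $\IN^d$ to $\{0,1\}$, the following are equivalent.
\begin{enumerate}
\item[(a)] In some neutral environment, some protocol computes $f$ within a computable time bound.
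\item[(b)] One leaderless protocol computes $f$ in every growth environment, within a computable time bound.
\item[(c)] There are $\varepsilon>0$ and a total computable $g\colon\IN^d\to\{0,1\}$ such that, for all but finitely many $x\in\dom f$, the function $g$ equals $f(x)$ on all of $B_\varepsilon(x)$.
\end{enumerate}
\end{thm}

Thus birth systems cannot compute the parity of $n$, but they can decide any decidable property of $\sqrt n$ when $n$ is promised to be a square.

\begin{cor}
Majority on the inputs with $|x_1-x_2|\ge\Delta(n)\ge1$ can be computed within a computable time bound if and only if $\Delta(n)=\Omega(\log n/\log\log n)$.
\end{cor}
\begin{proof}
If the gap is that large, then (c) holds with $g(y)=[y_1>y_2]$. Otherwise, for every $\varepsilon>0$ there are infinitely many $n$ for which the two admissible inputs with the smallest gap have intersecting boxes.
\end{proof}

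For conservative protocols we also determine the running time. A \emph{randomized space-$S$ algorithm} uses space $O(S)$, halts on all random choices, and errs with probability at most $1/3$.

\begin{thm}\label{thm:space}
Let $S(n)\ge\log n$.
\begin{enumerate}
\item[(a)] Suppose that a randomized algorithm outputs $f(x)$ in space $S(n)$ on every $\tilde x$ with $\|\tilde x-x\|_\infty\le\ln^5n$, for all $x\in\dom f$. Then a leaderless conservative protocol computes $f$ in time $O(S(n))$ in every growth environment.
\item[(b)] Suppose that a conservative protocol computes $f$ in time $S(n)$ in a neutral environment, and that $S(n)$ is computable in space $O(S(n))$. Then a randomized space-$S(n)$ algorithm computes $f$ on its domain.
\end{enumerate}
\end{thm}

Encode a binary word $w$ by a population whose size is the square of the number with binary expansion $1w$. This encoding has gaps $\Omega(\sqrt n)$. Theorem~\ref{thm:space} and the inclusion $\mathrm{BPSPACE}(S)\subseteq\mathrm{DSPACE}(S^{3/2})$ of~\cite{sz} give the following.

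\begin{cor}
Let $S(m)\ge m$ be space-constructible. Conservative protocols decide a language in time $O(S(|w|))$ if and only if it is in $\mathrm{BPSPACE}(S)$. They decide it in polynomial time if and only if it is in $\mathrm{PSPACE}$.
\end{cor}

In Theorem~\ref{thm:main}, (b) trivially implies (a). We now prove that (a) implies (c), and then Theorem~\ref{thm:space}(b). The remaining parts are proved in Section~\ref{sec:protocol}.

\subsection{Indistinguishable Inputs}

\begin{lem}\label{lem:overlap}
Fix a protocol, a neutral environment, and $\varepsilon\le1$. If $B_\varepsilon(x)$ and $B_\varepsilon(x')$ intersect, then for every event $A$ about the configuration at a time $t\ge1$,
\[
\IP_x(A)+\IP_{x'}(\text{not }A)\ge n^{-d\varepsilon-o(1)}.
\]
\end{lem}
\begin{proof}
Let $u$ be the coordinatewise minimum of $x$ and $x'$, and write $x=u+a$ and $x'=u+a'$. If $a_i'>0$, then $u_i=x_i$ and $a_i'\le\varepsilon\Delta_i(x)$. The symmetric statement holds for $a$. In particular $|a|+|a'|=O(\log n/\log\log n)$.

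Start from $x$ and call the $a$ surplus cells \emph{extra}. All other cells are \emph{main} cells. At each duplication of a main cell, declare the daughter extra with probability $1/2$. Kill the process when an extra cell reacts or duplicates. The killed process can be generated in three steps. First run the protocol from $u$ with duplication rate $\gamma/2$, which gives the history of the main cells. Then add extra cells of each species $X$ at rate $\gamma X(t)/2$. Finally kill at the total rate of the events that involve extra cells. The law of the first step is the same for $x$ and $x'$.

Let $t_0=\vartheta/n$. Call a main history on $[0,t_0]$ \emph{typical} if it always has at most $2n$ cells, and at least $u_i/2$ cells of each species $I_i$. While there are at most $2n$ cells, the total propensity is $O(n^2)$ and each cell reacts at rate $O(n)$. By Markov's inequality, a history is typical with probability at least $1/2$ if $\vartheta$ is a small constant.

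Condition on a typical history. The numbers of added cells of the different species are independent Poisson variables. Their means sum to $O(1)$, and the mean for $I_i$ is $\Omega(u_i/n)$. Since $a_i'!\le(\ln n)^{a_i'}$, the added cells are exactly $a'$ with probability at least
\[
e^{-O(1+|a'|)}\prod_{i:\,a_i'>0}\Big(\frac{x_i}{n\ln n}\Big)^{a_i'}\ \ge\ n^{-d\varepsilon-o(1)} .
\]
Given this, the process survives until $t_0$ with probability $e^{-O(|a|+|a'|)}=n^{-o(1)}$. Its configuration is then that of the main history plus $a+a'$.

The same argument from $x'$ leads to the same configuration. Hence the two laws at time $t_0$ both dominate $n^{-d\varepsilon-o(1)}$ times one probability distribution. The Markov property gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (a) implies (c)]
Let the error be at most $n^{-c}$ for large $n$, where $c\le1$, and let $T$ be the time bound. Put $\varepsilon=c/(4d)$. Given $y$, compute an integer $t\ge1$ with $t\ge T(m)$ for all $m\le|y|$. List a set of inputs $x'\le y$ that includes all those with $y\in B_\varepsilon(x')$ and only inputs with $y\in B_{2\varepsilon}(x')$.

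Let $A$ be the event that at time $t$ the population is nonempty and outputs $1$. Approximate $\IP_{x'}(A)$ within $|x'|^{-c}$ for each listed $x'$. This is possible because the probabilities of the finite reaction sequences on $[0,t]$ are computable and sum to one. Set $g(y)=1$ if some estimate is at least $1-2|x'|^{-c}$, and $g(y)=0$ otherwise.

Let $x\in\dom f$ be large and $y\in B_\varepsilon(x)$. If $f(x)=1$, then $x$ itself shows that $g(y)=1$. If $f(x)=0$ and $g(y)=1$, then $\IP_x(A)+\IP_{x'}(\text{not }A)=O(n^{-c})$ for a listed $x'$. This contradicts Lemma~\ref{lem:overlap} with $2\varepsilon$.
\end{proof}

\subsection{Time Bounds Space}

\begin{proof}[Proof of Theorem~\ref{thm:space}(b)]
The population is dominated by a Yule process. With probability $0.99$ it therefore stays below some $K=n2^{O(S)}$ until time $3S$. Stop the chain when it exceeds $K$, and uniformize it at an integer rate $\Lambda=O(K^2)$. With probability $1-o(1)$, its first $\lceil2\Lambda S\rceil$ steps take between $S$ and $3S$ time. Simulate these steps, each within total variation distance $1/(1000\Lambda S)$, and return the output of a cell. The counts and the step counter need $O(\log K)=O(S)$ bits. Finitely many small inputs are handled by a table.
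\end{proof}

\section{Turing Machines from Population Fractions}\label{sec:machine}

A \emph{sweeping machine} has a finite control and a tape that starts with one blank square. It runs forever in \emph{sweeps}. A sweep is a pass to the right, at the end of which the machine may append one blank square, followed by a pass back. At each square and at each end the machine performs a bounded number of actions. It may rewrite the square, set one of finitely many binary \emph{signals} (initially $0$), idle, or read a binary \emph{sensor}. As long as its tape is long enough, it can simulate a step of a Turing machine in $O(1)$ sweeps. We write $s$ for the tape length at the start of the current sweep.

Call a polynomial \emph{positive} if it is a nonnegative rational combination of products of variables $y_j$ and complements $1-y_j$. Call a vector field $F$ \emph{admissible} if $F_i=(1-y_i)p_i-y_iq_i$ with $p_i,q_i$ positive. Admissibility is preserved by sums and by multiplication with positive polynomials. The component $y_i(1-y_i)p$ is admissible for every rational polynomial $p$. The component $p-y_i$ is admissible if $p$ and $1-p$ are positive.

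Let $v(\tau)\in[0,1]$ be an external variable. A sensor reading is \emph{unambiguous} if $v\ge2/3$ throughout it or $v\le1/3$ throughout it. Its value is then $1$ or $0$, respectively.

\begin{thm}\label{thm:ode}
For every sweeping machine there are a constant $\theta_0\in(0,1/10]$, an admissible field $F(y,v)$, and a Boolean vector $y(0)$ with the following property. Put $\theta=\theta_010^{-s}$, and let $y$ be an absolutely continuous path in the unit cube. As long as $\|\dot y-F(y,v)\|_\infty\le\theta^{13}$ and all readings are unambiguous, $y$ simulates the machine, and:
\begin{enumerate}
\item Time is divided into cycles of length between $10s$ and $O(s)$. Idling takes one cycle, and a sweep takes between $s$ and $O(s)$ cycles.
\item Each signal has a variable that is within $\theta^7$ of its value, except during an action that changes the value.
\item There is a variable $z$ with $10^{-s-2}\le z\le10^{-s+2}$.
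\end{enumerate}
\end{thm}

Put $\lambda=\ln(1/\theta)$. In the proof, hidden constants depend on the machine but not on $\theta_0$. We choose $\theta_0$ last, rational and small enough. Note that $\theta$ changes only between sweeps, and by a factor of at most $10$. We argue up to the first time at which item~3 fails, and show at the end that there is no such time.

\subsection{The Clock}

The clock has variables $c_1,\dots,c_{15}$, initially $0$. Extend the indices to all integers by $c_{j+15}=1-c_j$. With $\mu=(\theta_0z)^{12}=\Theta(\theta^{12})$, its field is
\begin{equation}\label{eq:clock}
\dot c_j=c_j(1-c_j)(2c_{j-1}-1)+\mu(1-2c_j).
\end{equation}
This is admissible and consistent with the extension. The noise is at most $\mu/4$. Let $t_0=0$, and let $t_j$ be the first time after $t_{j-1}$ with $c_j=3/4$. We call $[t_j,t_{j+1}]$ \emph{tick $j$}.

\begin{lem}\label{lem:clock}
Every tick lasts between $11\lambda$ and $O(\lambda)$. During tick $j$ we have $c_{j+2},\dots,c_{j+15}\le1/4$ and $c_{j+2},\dots,c_{j+11}\le\theta^{11}$.
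\end{lem}
\begin{proof}
Say that $c_i$ \emph{rests} if $c_i,c_{i-1}\le1/4$. A resting variable satisfies $\dot c_i\le-\frac38c_i+2\mu$, so it cannot cross $1/4$. It is $O(\theta^{12})$ once it has rested for four ticks, or if it has rested since time $0$. Every variable satisfies $\dot c_i\le c_i+2\mu$.

We use induction on $j$. The hypothesis is that at time $t_j$ we have $c_{j+1},\dots,c_{j+15}\le1/4$ and $c_{j+1}=O(\theta^{12})$, and that in each earlier tick $j'$ the variables $c_{j'+3},\dots,c_{j'+15}$ rested.

As long as $c_{j+2}\le1/4$, the variables $c_{j+3},\dots,c_{j+15}$ rest. In particular $c_j\ge3/4$, and \eqref{eq:clock} gives $\dot c_{j+1}\ge c_{j+1}/10+\mu/2$ until $c_{j+1}=3/4$. So $c_{j+1}$ reaches $3/4$ in time $O(\lambda)$ and spends less than $11$ time units above $1/4$. By the upper bound on its derivative it needs time at least $12\lambda-O(1)$.

Each of $c_{j+2},\dots,c_{j+11}$ has rested for the last four ticks or since time $0$, and is thus $O(\theta^{12})$ while it continues to rest. Only $c_{j+2}$ stops resting in this tick, and for less than $11$ time units. So it remains $O(\theta^{12})$, with a constant that does not depend on $j$, and it never reaches $1/4$. At the end of the tick $c_{j+16}=1/4$, which completes the induction.
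\end{proof}

A \emph{cycle} consists of $30$ ticks. Define the gates
\[
g_1=c_1(1-c_6),\qquad g_2=c_{11}(1-c_{16}),\qquad g_3=c_{21}(1-c_{26}).
\]
By Lemma~\ref{lem:clock}, $c_i(1-c_{i+5})$ is at most $\theta^{11}$ outside the ticks $i-1,\dots,i+8$ modulo $30$, and at least $9/16$ in the ticks $i,\dots,i+3$. Hence $g_k\le\theta^{11}$ outside the $k$th block of ten ticks of a cycle, and the integral of $g_k$ over that block is at least $24\lambda$.

\subsection{Registers and Tape}

We next build a finite program that operates on \emph{registers}, which are variables in $[0,1]$. Each instruction moves one register $r$ to a target $r^*$ along a field $V$. Below, $r'$ is another register, $b\in\{0,1\}$, and $e_0,e_1\ge0$ are rationals with $e_0+e_1\le1$.
\begin{center}
\begin{tabular}{llll}
instruction & target $r^*$ & field $V$ & precondition\\\hline
assign & $e_0+e_1r'$ & $r^*-r$ & none\\
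invert & $5r'-1-2b$ & $20r(1-r)(r^*-r)$ & $r,r^*\in[0.1,0.9]$\\
round & nearest of $0,1$ & $20r(1-r)(2r-1)$ & $|r-1/2|\ge0.05$
\end{tabular}
\end{center}
An assignment may also copy the external variable $v$. The program branches only on a fixed register $r_0$, and only in an instruction that rounds $r_0$.

Encode the program states $q$ by Boolean vectors, with the initial state as the zero vector. Keep the current state in a vector $a$, with a second copy $a'$. Let $[q](a)$ be the product of variables and complements that indicates the code of $q$. Let $\mathrm{next}(a,r_0)$ be the multilinear extension of the transition table, and let $\maj(p)=p^3+3p^2(1-p)$. For the vector $\mathbf r$ of all registers, we use the admissible field
\[
\dot{\mathbf r}=g_1\sum_q[q](a)\,V_q,\qquad
\dot a'=g_2\big(\mathrm{next}(a,r_0)-a'\big),\qquad
\dot a_i=g_3\big(\maj(a_i')-a_i\big),
\]
where $V_q$ is the field of the instruction in state $q$.

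\begin{lem}\label{lem:instr}
Let a cycle start with $a$ within $\theta^9$ of the code of $q$, and let the precondition of $q$ hold. Then $r$ stays within $\theta^8$ of the segment between its old value and $r^*$, and ends within $\theta^8$ of $r^*$. Every other register moves by at most $\theta^8$. The vector $a$ ends within $(\theta/10)^9$ of the code of the next state. If $v$ is copied, then $r$ ends within $\theta^8$ of the range of $v$ in the cycle.
\end{lem}
\begin{proof}
In the first two blocks, $a$ stays within $2\theta^9$ of the code of $q$. In the third, $g_1\le\theta^{11}$. So each register other than $r$ has derivative $O(\theta^9)$ and moves by $O(\lambda\theta^9)$. Compute $r^*$ from the values at the start of the cycle. Then
\[
\dot r=g_1\kappa(r)(r^*-r)+O(\lambda\theta^9),
\]
where the precondition ensures $\kappa\ge1$ near the segment. Thus $r$ stays within $O(\lambda^2\theta^9)$ of the segment, and from the end of the first block on it is within $\theta^{24}+O(\lambda^2\theta^9)\le\theta^8$ of $r^*$. When $v$ is copied, apply this argument to the distance from its range.

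In the second block, $\mathrm{next}(a,r_0)$ is within $O(\theta^8)$ of the next code. The same therefore holds for $a'$ throughout the third block. The derivative of $\maj$ vanishes at $0$ and $1$, so $\maj(a_i')$ has error $O(\theta^{16})$. Hence $a$ ends with error $O(\theta^{16}+\lambda\theta^{13})\le(\theta/10)^9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ode}]
Encode binary stacks by
\begin{equation}\label{eq:code}
\code(\text{empty})=1/2,\qquad \code(bw)=\big(1+2b+\code(w)\big)/5 .
\end{equation}
A nonempty stack has its code in $[0.2,0.4]$ or $[0.6,0.8]$, according to its top bit. To push, assign the new code to a scratch register and copy it back. To read the top bit $b$, copy the stack to $r_0$ and round. To pop, set the scratch register to $1/2$, invert into it, and copy it back. The sensor is read by copying $v$ to $r_0$ and rounding.

Split the tape into binary tracks, with additional tracks that mark its ends. Each track has two stack registers. A pass resets one of them to $1/2$ and then moves the symbols to it from the other. Between two resets of a stack there are $O(s)$ cycles. Each adds an error $O(\theta^8)$, which later pops enlarge by a factor of at most $5^{s+1}$. The total error is $O(s5^s\theta^8)\le0.01$, so all preconditions hold.

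Each signal has a register, to which its current value is assigned again in every sweep. Its error is thus $O(s\theta^8)\le\theta^7$.

Initially $z=1$ and all other variables are $0$, and the first sweep begins by setting up the stacks. In each return pass, the program sets a register $z'$ to $1$ and divides it by $10$ once per square. The last instruction of the sweep copies $z'$ to $z$. The copied value is $10^{-s}$ or $10^{-s-1}$, according to the new tape length, with error $O(s\theta^8)$. By Lemma~\ref{lem:instr}, $z$ therefore stays strictly inside the interval of item~3, which consequently never fails. Item~1 follows from Lemma~\ref{lem:clock}.
\end{proof}

\subsection{From Equations to Reactions}

For each variable $y_i$, every cell carries a constant number of \emph{variable bits}, all initially equal to $y_i(0)$. Let $P_i,Q_i\ge0$ be functions of the state of a cell with $P_i+Q_i\ge1$. A sender in state $S$ changes each $0$-bit of $y_i$ in the receiver to $1$ with rate constant $P_i(S)$, and each $1$-bit to $0$ with rate constant $Q_i(S)$. Each such reaction changes one bit, and no other reaction changes a variable bit. We \emph{define} the path $y$ in the unit cube by
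\begin{equation}\label{eq:y}
\dot y_i=(1-y_i)\av{P_i}-y_i\av{Q_i}.
\end{equation}
Let $\IE_y$ be the expectation when all variable bits are independent and those of $y_i$ have mean $y_i$.

We use two kinds of variables. For an admissible component $F_i=(1-y_i)p_i-y_iq_i$, replace the factors of each product in $p_i+y_i$ and in $q_i+(1-y_i)$ by distinct bits of the respective variables. This yields $P_i$ and $Q_i$ with $P_i+Q_i\ge1$, provided that the two added terms use the same bit, and
\begin{equation}\label{eq:polar}
(1-y_i)\IE_yP_i-y_i\IE_yQ_i=F_i .
\end{equation}
A \emph{follower} of a Boolean property $\pi$ of cells has $P_i=\pi$ and $Q_i=1-\pi$. It starts at $0$ and satisfies $\dot y_i=\av\pi-y_i$. The external variable $v$ will be a follower.

The next lemma covers all our settings. Assume that cells never die, and that a newborn cell inherits a fixed part of the state of its mother, including the variable bits. Per round, the birth rates of the individual cells are at most a constant $\beta$, differ by $O(1/N)$, and sum to at least $\gamma$. Let $0<\eta\le\min\{1/3,1/(4\beta)\}$. An adversary may rewrite at most $N(j)^{1-\eta}$ cells in each round $[j,j+1)$.

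\begin{lem}\label{lem:mean}
With probability $1-\exp(-n^{\Omega(1)})$, the following hold at all times.
\begin{enumerate}
\item $N(\tau)\ge(n+\gamma\tau)/2$.
\item Let $\phi$ be a fixed function of the inherited part of the state. Within a round, the change of $\av\phi$ differs by $O(N^{-\eta})$ from the integral of the drift due to reactions that change existing cells.
\item Every fixed function $\phi$ of the variable bits satisfies $\av\phi=\IE_y\phi+O(N^{-\eta})$.
\end{enumerate}
In particular, $\dot y_i=F_i+O(N^{-\eta})$ for every variable of the first kind.
\end{lem}
\begin{proof}
The births dominate a Poisson process of rate $\gamma$, which gives item~1. Comparison with a Yule process gives $N(j+1)\le e^{2\beta}N(j)$, except with probability $e^{-\Omega(N(j))}$.

A birth from a cell $u$ changes $\av\phi$ by $(\phi(u)-\av\phi)/(N+1)$. These changes sum to zero over all cells, so births contribute a drift of only $O(1/N)$. The adversary contributes $O(N^{-\eta})$ per round. In round $j$, the martingale part of $\av\phi$ has jumps and predictable quadratic variation $O(1/N(j))$. By Freedman's inequality it exceeds $N(j)^{-1/3}$ with probability $\exp(-\Omega(N(j)^{1/3}))$. Item~1 makes these failure probabilities summable, which proves item~2.

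For item~3 it suffices to consider the product of a set $J$ of bits. Let $m_J$ be its average. Write $P_b,Q_b,y_b$ for the data of the variable of bit $b$. The reactions give $m_J$ the drift
\[
\sum_{b\in J}\Big(\av{P_b}\,m_{J\setminus b}-\av{P_b+Q_b}\,m_J\Big)+O(1/N).
\]
By \eqref{eq:y}, the products $\prod_{b\in J}y_b$ satisfy the same linear equations without the error. Their differences $D_J=m_J-\prod_{b\in J}y_b$ thus start at $0$ and obey
\[
dD_J=\Big(-\Lambda_JD_J+\sum_{b\in J}\av{P_b}D_{J\setminus b}\Big)d\tau+d\zeta_J .
\]
Here $\Lambda_J\ge1$ for $J\neq\emptyset$, and $\zeta_J$ oscillates by $O(N(j)^{-\eta})$ in round $j$. Use induction on $|J|$, starting from $D_\emptyset=0$. Variation of constants, with integration by parts in each round, gives
\[
|D_J(\tau)|=O\Big(\sum_{j\le\tau}e^{-(\tau-j)}N(j)^{-\eta}\Big)
=O\Big(N(\tau)^{-\eta}\sum_{j\le\tau}e^{-(1-2\beta\eta)(\tau-j)}\Big)=O\big(N(\tau)^{-\eta}\big).
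\]
The last claim follows from \eqref{eq:y} and \eqref{eq:polar}.
\end{proof}

\section{The Universal Protocol}\label{sec:protocol}

The machine of Section~\ref{sec:machine} sees only fractions. To measure the population and to read the input almost exactly, it must also give commands that every single cell obeys.

\subsection{Species and Reactions}

Besides the variable bits, a cell has a \emph{mark} bit and five \emph{fields}: a label in $\{1,\dots,d,\text{none}\}$, a candidate bit, a coin in $\{\bot,0,1\}$, and two loads $\ell,\ell'\in\{-5,\dots,5\}$. The fields are \emph{blank} if they are $(\text{none},0,\bot,0,0)$. A cell of input species $I_i$ is unmarked and has label $i$ and otherwise blank fields. Labels never change. The variable $v$ follows the mark.

For each signal variable, and for $z$, there is a follower of its first bit. A cell \emph{hears} a signal if most of its first $2k+1$ bits of that follower are $1$. Hearing $z$ is defined in the same way with $2k_0+1$ bits. We fix
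\[
k_0=1000,\qquad \alpha=\frac1{4(2k_0+1)},\qquad k=60/\alpha .
\]
A cell outputs $1$ if it hears the signal \textsc{Out}. All other signals are \emph{commands}. A marked sender always marks the receiver, with rate constant $1$. A sender that hears a command also acts as follows, with rate constant $1$ unless stated otherwise.
\begin{itemize}
\item \textsc{Clear}: it unmarks the receiver, with rate constant $2$.
\item \textsc{Seed}$_\pi$: if it has property $\pi$, it marks the receiver.
\item \textsc{Balance}: if the two loads $\ell$ differ by at least $2$, one unit moves from the larger to the smaller.
\item A \emph{local command}: the receiver applies an update to its own fields. The updates that we use are idempotent, leave blank fields unchanged, and truncate loads to their range. One of them tosses the coin of a candidate whose coin is $\bot$.
\end{itemize}
This is the \emph{conservative variant}. The \emph{spawning variant} has one more reaction, with rate constant $1/8$. A labelled sender makes the receiver produce a new cell, which has the variable bits and the mark of the receiver, and blank fields. In both variants the number of labelled cells is dominated by a Yule process. Given that number, so is the whole population, and hence there is no explosion.

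The machine \emph{executes} a command by setting its signal to $1$, idling $W$ cycles, setting it to $0$, and idling $W$ cycles. It performs a \emph{query for $\pi$} by executing \textsc{Clear} and \textsc{Seed}$_\pi$, idling $W$ cycles, and reading the sensor. At the right end of every sweep it performs the \emph{size test}, which is a query for ``hears $z$''. It appends a square if and only if the answer is $1$. The constant $W$ is large and depends only on $k_0$ and $k$. In particular it is chosen before $\theta_0$.

\paragraph{Conventions for the analysis.}
Lemma~\ref{lem:mean} applies with $\beta=1/4$ and $\eta=1/3$. Moreover, with probability $1-e^{-\Omega(n)}$,
\begin{equation}\label{eq:window}
N\big(\tau+\sqrt{N(\tau)}\big)\le N(\tau)^2\qquad\text{for all }\tau .
\end{equation}
Indeed, start at an integer round with population $N_0$. Except with probability $e^{-\Omega(N_0)}$, the next $N_0^{0.6}$ rounds contain at most $N_0$ duplications. There are then at most $2N_0$ labelled cells, which spawn at most $N_0^{1.7}$ cells.

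Let $N_0$ denote the population at the start of an operation. A claim about the operation holds \emph{reliably} if, given the past, it fails with probability $O(N_0^{-4})$. We stop all processes at the first failure of any claim. We make $O(1)$ reliable claims per round, so by Lemma~\ref{lem:mean}(1) their total failure probability over all time is $O(n^{-3})$.

We will maintain the invariant
\begin{equation}\label{eq:upper}
10^s\le10N^{1/40}.
\end{equation}
Since $13/40<1/3$, it implies the noise bound of Theorem~\ref{thm:ode}. It also implies that a cycle takes $O(\log N)$ rounds and a sweep $O(\log^2N)$ rounds. We call the machine \emph{calibrated} if moreover $10^s\ge N^{\alpha/2}$. In that case $W$ cycles last $\Omega(W\log N)$ rounds.

\subsection{Commands and Queries}

\begin{lem}\label{lem:hear}
Let $0<\kappa<1$ and $h\ge20/\kappa$, and consider $2h+1$ bits of a follower of $\pi$. There is a constant $C(\kappa,h)$ such that reliably the following holds for $\sqrt{N_0}$ rounds. If $\av\pi\le N_0^{-\kappa}$ has held since the start and at least $C\ln N_0$ rounds have passed, then no cell has a majority of ones among these bits. The same holds with $0$ and $1$ exchanged.
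\end{lem}
\begin{proof}
Let $R=N_0^{\kappa/2}$. Let $\Psi$ be the sum of $R^j$ over all cells with $j\ge1$ ones among the bits. A zero is raised at rate at most $R^{-2}$, a one is lowered at rate $1-o(1)$, and the bits of a cell are copied by birth at rate at most $1/4$. So a term $R^j$ has drift at most $-R^j/2$, and a cell without ones contributes drift at most $1$. By \eqref{eq:window}, $\Psi$ has drift at most $-\Psi/2+N_0^2$. By \eqref{eq:drift}, its expectation after $C\ln N_0$ rounds is at most $3N_0^2$. From then on $\Psi-N_0^2\tau$ is a supermartingale. By the maximal inequality, $\Psi$ reaches $R^{h+1}\ge N_0^{10}$ within the window with probability $O(N_0^{-7})$.
\end{proof}

While the machine is calibrated, Theorem~\ref{thm:ode}(2) and Lemma~\ref{lem:mean}(3) let us apply Lemma~\ref{lem:hear} to the signals, with $\kappa=\alpha/3$. We apply it at every integer round and after every change of a signal. We obtain the following, whatever the earlier states of the cells were.
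\begin{itemize}
\item[($*$)] Once a signal has kept its value for $W/2$ calibrated cycles, and until it changes, all cells hear it if the value is $1$ and no cell hears it if the value is $0$.
\end{itemize}
So after the first $W/2$ calibrated cycles, executions of commands do not overlap. Each contains $\Omega(W\log N)$ rounds in which all cells hear it.

\begin{lem}\label{lem:commands}
While the machine is calibrated, the following hold reliably.
\begin{enumerate}
\item A query has an unambiguous reading. Its answer is $0$ if no cell has property $\pi$ during \textsc{Seed}$_\pi$, and $1$ if some cell has it throughout. This needs calibration only from the start of the query.
\item After a local command, every cell is a fixed point of the update.
\item If $\sum\ell\le N$ throughout \textsc{Balance}, then no load $\ell$ exceeds $2$ at its end. If $\sum\ell\ge-N$ throughout, then none is below $-2$.
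\end{enumerate}
\end{lem}
\begin{proof}
In each case we give a potential that is at most $O(N_0^2)$, is at least $N_0^{-2}$ unless it is zero, and has drift at most $-c\Psi$ for an absolute constant $c>0$. By \eqref{eq:drift} and Markov's inequality it reliably reaches zero in the available time. It then stays zero for the rest of the command or idle period.

1. Let $H$ be the number of marked cells. When all cells hear \textsc{Clear} and none hears another command, $H$ has drift at most $H+H/4-2H(1-1/N)\le-H/2$. So all marks vanish. If no cell has property $\pi$ during \textsc{Seed}$_\pi$, none reappears. If some cell has it throughout, then that cell reliably marks another.

After \textsc{Seed}$_\pi$, either $H=0$, which persists, or $H\ge1$. In the latter case let $U=N-H$. Marking occurs at rate $UH/N$ and lowers $U/H$ by $N/(H(H+1))$. Births raise $U/H$ with drift at most $U/(4H)$. So $U/H$ has drift at most $-U/(4H)$, and all cells become marked. In both cases $v$ is within $1/3$ of the common mark two rounds later.

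2. Count the cells that are not fixed points. Each is updated at rate $1-1/N$ and duplicates at rate at most $\Gamma/N$. Spawned cells are fixed points.

3. Let $\Psi=\sum\max\{\ell-2,0\}$. Balancing never increases $\Psi$, and spawning does not change it. If $\sum\ell\le N$, then at least $N/7$ cells have load at most $1$. At least $\Psi/3$ cells have load at least $3$, and a meeting of the two kinds lowers $\Psi$. So the drift is at most $-\Psi/21+\Gamma\Psi/N$. The other statement is symmetric.
\end{proof}

\subsection{Adapting the Tape to the Population}

\begin{lem}\label{lem:test}
Reliably, a size test has an unambiguous reading. Its answer is $1$ if $10^s\le N_0^\alpha$, and $0$ if $10^s\ge N_0^{1/40}$.
\end{lem}
\begin{proof}
If $10^s>N_0^\alpha$, then by \eqref{eq:window} the machine is calibrated throughout the test, and Lemma~\ref{lem:commands}(1) applies. If moreover $10^s\ge N_0^{1/40}$, then the fraction of cells whose first $z$-bit is $1$ is at most $N_0^{-1/50}$. By Lemma~\ref{lem:hear}, no cell hears $z$ during \textsc{Seed}, and the answer is $0$.

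Now let $10^s\le N_0^\alpha$. Here we use Lemma~\ref{lem:mean} alone. After the execution of \textsc{Clear}, the follower of its signal is at most $\theta^7+e^{-W}+o(1)$. So at most $1\%$ of the cells hear \textsc{Clear}. In the last round before the machine turns off \textsc{Seed}, the follower of \textsc{Seed} is at least $3/4$, and the follower of $z$ is at least $10^{-s-3}$. In that round, the fraction $\sigma$ of cells that hear both is at least
\[
\rho=\tfrac13\,10^{-(s+3)(2k_0+1)}=\Omega\big(N_0^{-1/4}\big).
\]
Let $p$ be the fraction of marked cells. The test takes $O(\log N_0)$ rounds. By Lemma~\ref{lem:mean}(2), $p$ is therefore within $O(N_0^{-1/3}\log N_0)=o(\rho)$ of an absolutely continuous function whose derivative is at least
\[
(1-p)(p+\sigma)-0.02p .
\]
For $p\le0.9$ this is at least $0.08p+0.1\sigma$. Thus $p\ge\rho/20$ after the seeding round, and then $p$ grows exponentially at rate at least $0.05$. It exceeds $0.8$ after $O(k_0s)$ rounds and stays above $0.8$. The idle period lasts at least $Ws$ rounds, so $v\ge2/3$ during the reading.
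\end{proof}

\begin{lem}\label{lem:tape}
With high probability, \eqref{eq:upper} holds forever. The first answer $0$ to a size test comes after $\Theta(\log^3n)$ rounds, and from then on the machine is calibrated forever.
\end{lem}
\begin{proof}
A square is appended only if $10^s<N^{1/40}$, which preserves \eqref{eq:upper}. In the first $\sqrt n$ rounds we have $N\le n^2$. So the first answer $0$ comes at a tape length $\Theta(\log n)$, by Lemma~\ref{lem:test}. A sweep takes $\Theta(s^2)$ rounds, which gives the stated time.

Consider any test with answer $0$. It has $10^s>N_0^\alpha$. For the next $\sqrt{N_0}$ rounds we have $N\le N_0^2$, so the machine stays calibrated. In this period $s=O(\log N_0)$. Hence the next answer $0$ comes within $O(\log^3N_0)$ rounds, and we can repeat the argument.
\end{proof}

Until the first answer $0$, the machine performs only size tests. Commands may be heard by mistake in this initial period. This does no harm, since labels never change and all other fields are reset before use.

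\subsection{Reading the Input}

From now on the machine is calibrated. At the start of a procedure it fixes a number $m$, a constant multiple of the current $s$, such that $2^m\ge N_0^3$. It stores a constant number of bits per square, so that numbers with $O(m)$ bits fit on the tape and $O(m)$ commands fit into $O(1)$ sweeps.

\paragraph{Leader election.}
Make exactly the labelled cells candidates. Then repeat the following $m$ times. Reset all coins, let the candidates toss, and query for a candidate with coin $1$. If there is one, all cells with coin $0$ stop being candidates.

\begin{lem}\label{lem:leader}
With probability $1-O(N_0^{-2/3})$, the election leaves exactly one candidate, and this leader does not duplicate in the next $\log^5N_0$ rounds.
\end{lem}
\begin{proof}
Let an iteration start with $K$ candidates and end with $K'$. Always $K'\ge1$. Let $H$ of the $K$ original candidates toss $1$, and let them have $B$ descendants by duplication during the iteration. Then $K'\le H+B$ if $H\ge1$, and $K'\le K+B$ otherwise. Also $\IE B=O(K\log N_0/N_0)$. Since $K2^{-K}\le1/2$,
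\[
\IE(K'-1)\le K/2+K2^{-K}-1+\IE B\le\tfrac23(K-1)+O(\log N_0/N_0).
\]
After $m$ iterations, $\IE(K-1)=O(N_0^{-2/3})$. The leader duplicates at rate at most $\Gamma/N_0$.
\end{proof}

An election followed by one more toss and query gives a \emph{random bit}. It can be coupled to a fresh fair bit with error probability at most $N_0^{-1/2}$.

\paragraph{Comparison.}
Given a leader, we compare the number of cells with label $i$ to a half-integer $Y=\sum_{j=-m}^{m-1}Y_j2^j$, where $Y_j\in\{0,1\}$. First set all loads to $0$, and let $X$ be the number of cells with label $i$ at that moment. Then, for $j=m-1,\dots,-m$, perform the following \emph{stage} $j$.
\begin{enumerate}
\item Every cell updates $\ell\leftarrow2\ell+Y_j[\text{candidate}]-[j=0][\text{label }i]$. This takes two local commands: write the result to $\ell'$, then copy $\ell'$ to $\ell$.
\item Execute \textsc{Balance}.
\item Query for a load $\ell\ge3$. If there is one, stop with the answer $Y>X$. Otherwise query for a load $\ell\le-3$. If there is one, stop with the answer $Y<X$.
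\end{enumerate}
If no stage stops, answer arbitrarily. Every stage starts with $|\ell|\le2$, so the updates stay within the range of the loads.

\begin{lem}\label{lem:compare}
There is a random variable $E\ge0$ with $\IE\,E=O\big((X+Y)\log^2N_0/N_0\big)$ such that the answer is correct whenever $E<|Y-X|-1/4$.
\end{lem}
\begin{proof}
After the update of stage $j$, and initially with $j=m$, give each cell the \emph{value}
\[
2^j\ell+[\text{candidate}]\sum_{j'<j}Y_{j'}2^{j'}-[j>0][\text{label }i].
\]
Its \emph{weight} is the sum of the absolute values of these three terms. During an update, a cell keeps the value and weight that it or its ancestor had before the update. Spawned cells have value and weight $0$.

An update preserves the value of each cell and does not increase its weight. Balancing preserves the total value $V$ and does not increase the total weight. Initially $V=Y-X$, and the total weight is $X+Y$. Let $E$ be the sum, over the duplications so far, of the weight of the mother. Then $|V-(Y-X)|\le E$, and the total weight is at most $X+Y+E$. So $E$ has drift at most $\Gamma(X+Y+E)/N_0$. The comparison takes $O(\log^2N_0)$ rounds, and Gr\"onwall's inequality gives the bound on $\IE\,E$.

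Suppose that finally $E<|Y-X|-1/4$. Then at all times $V$ has the sign of $Y-X$, and $|V|>1/4$. If a load $\ell\ge3$ is found, then by Lemma~\ref{lem:commands}(3) we had $\sum\ell>N$ at some time in that stage, and at that time $V>0$. A load $\ell\le-3$ can occur only for $j\le0$. It implies $\sum\ell<-N$ at some time, and hence $V<0$. If no stage stops, then at the end $|V|\le2^{-m}\cdot2N\le1/4$, which is excluded.
\end{proof}

To read the input, the machine elects a leader right after the first answer $0$ to a size test. For each $i$ it then finds an integer $\tilde x_i\in[0,2^m)$ by binary search. It decides each step of the search by the majority of $m$ comparisons. All this takes $O(\log^2n)$ sweeps, so it ends within $O(\log^4n)$ rounds of the start of the protocol.

\begin{lem}\label{lem:read}
With high probability, $\|\tilde x-x\|_\infty=O(\log^4n)$ in the conservative variant. For every fixed $\varepsilon>0$, with high probability $\tilde x\in B_\varepsilon(x)$ in the spawning variant.
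\end{lem}
\begin{proof}
Let $G_i$ be the number of duplications of cells with label $i$ until the reading ends. The total duplication rate is at most $\Gamma$ per round, so $G_i=O(\log^4n)$ with high probability. Every comparison has $x_i\le X\le x_i+G_i\le2n$.

In the spawning variant, cells are spawned at rate at least $n/16$ per round. So with high probability
\begin{equation}\label{eq:spawn}
N(\tau)=\Omega\big(n(1+\tau)\big)\qquad\text{for all }\tau .
\end{equation}
By Lemma~\ref{lem:tape}, the reading therefore starts with $N=\Omega(n\log^3n)$.

Apply Lemma~\ref{lem:compare} and Markov's inequality. If $Y>4n$, then $\IE\,E=o(|Y-X|)$. If $Y\le4n$, then $\IE\,E=O(\log^2n)$ in the conservative variant and $\IE\,E=o(1)$ in the spawning variant. So a comparison is correct with conditional probability at least $0.9$ whenever $|Y-X|\ge D+1/2$. Here $D$ is an integer with $D=O(\log^2n)$ in the conservative variant, and $D=0$ in the spawning variant.

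By Azuma's inequality, with high probability all majorities are correct for $Y\le x_i-D-1/2$ and for $Y\ge x_i+G_i+D+1/2$. The search ends between two adjacent half-integers with opposite answers, or at $0$. Hence
\[
x_i-D\le\tilde x_i\le x_i+G_i+D .
\]
This proves the first claim.

For the second claim we show that $G_i\le\varepsilon\Delta_i(x)$. By \eqref{eq:spawn} and $dt=d\tau/N$, the reading ends by time $t_*=O(\ln\ln n/n)$. If $x_i<\sqrt n$, then the probability of any duplication with label $i$ by time $t_*$ is at most $\Gamma x_it_*=O(n^{-1/3})$. Otherwise let $K=\lfloor\varepsilon\Delta_i(x)\rfloor+1$ and $L=\ln(n/x_i)$. The first $K$ duplications with label $i$ occur at rate at most $2\Gamma x_i$. They all occur by time $t_*$ with probability at most
\[
\big(2e\Gamma x_it_*/K\big)^K=\exp\Big(-K\big(L+\ln K-O(\ln\ln\ln n)\big)\Big).
\]
If $L<\ln\ln n$, then $\ln K\ge(1-o(1))\ln\ln n$. So in all cases the inner bracket is at least $(L+\ln\ln n)/3$. By the definition of $\Delta_i$, the probability is at most $n^{-\varepsilon/3}$.
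\end{proof}

\subsection{Correctness and Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:space}(a)]
Use the conservative variant. After reading $\tilde x$, the machine runs the given algorithm $m=\Theta(\log n)$ times on $\tilde x$ and sets \textsc{Out} to the majority result. It pauses whenever it needs more tape than it has. Before drawing its $j$th random bit, it also pauses until $2^s\ge j$. It continues to sweep and to perform size tests forever.

By \eqref{eq:upper}, the $j$th bit is drawn when $N\ge\max\{n,(j/10)^{40}\}$. So all bits agree with independent fair bits, except with probability
\[
\sum_{j\ge1}\min\{n^{-1/2},(10/j)^{20}\}=O(n^{-1/4}).
\]
By Lemma~\ref{lem:read} and Hoeffding's inequality, the result is $f(x)$ with high probability. By ($*$) and Lemma~\ref{lem:tape}, all cells output it from $W$ cycles later on, forever.

The simulated computation uses space $O(S)$ and always halts, so it takes $2^{O(S)}$ steps. By Lemmas~\ref{lem:mean}(1) and~\ref{lem:tape}, after $2^{O(S)}$ rounds the tape is so long that no further pause occurs. Each step then takes $O(1)$ sweeps, and the first $J$ sweeps take $O(J^3)$ rounds in total. So the output is correct after $R=2^{O(S)}$ rounds. This is at time
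\[
\int_0^R\frac{d\tau}{N(\tau)}\le\int_0^R\frac{2\,d\tau}{n+\gamma\tau}=O(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (c) implies (b)]
Use the spawning variant, and evaluate $g(\tilde x)$ as in the preceding proof. By Lemma~\ref{lem:read} the result is $f(x)$ with high probability. Let $S(n)$ be $\lceil\log n\rceil$ plus the largest space used by the machine for $g$ on an input of size at most $2n$. The running time is $O(S(n))$. For large $n$ it is thus below the computable bound $S(n)^2$, in every growth environment.
\end{proof}

\section{Constant Density and Faults}\label{sec:density}

We now let the volume grow with the population. At \emph{constant density}, the rates of pairwise reactions are divided by $N$, so a round is one time unit. All cells duplicate at a common rate $\gamma$, which may be much larger than their rate of interaction. An adversary rewrites the states of up to $N(j)^{1-\eta}$ cells in each round $[j,j+1)$. We use only reactions that leave the sender unchanged, which is the form that~\cite{cho} proposes for bacterial conjugation.

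The input is now a mixing ratio. For a binary word $w$, let $\hat w=1w_11w_2\cdots1w_{|w|}0$. A population of two input species \emph{encodes} $w$ if the fraction of the first is within $5^{-|\hat w|}/100$ of $\code(\hat w)$, as defined in \eqref{eq:code}.

\begin{thm}\label{thm:density}
For every Turing machine $M$ there is a leaderless protocol, with reactions of the form $S+R\to S+R'$ only, such that for all $\gamma,\eta>0$ there is a constant $C$ with the following property. Start at constant density with $n\ge C^{|w|+1}$ cells that encode $w$. Then, against every adversary, with probability $1-\exp(-n^{\Omega(1)})$:
\begin{enumerate}
\item If $M$ accepts $w$ in $T$ steps, then from time $O((1+|w|+T)^3)$ on, at least $99\%$ of the cells output $1$.
\item If $M$ does not accept $w$, then at no time do more than $1\%$ of the cells output $1$.
\end{enumerate}
\end{thm}
\begin{proof}
Decreasing $\eta$ strengthens the adversary, so we may assume that Lemma~\ref{lem:mean} applies with $\beta=\gamma$. A cell has only its variable bits and a bit $\pi$ that indicates its input species. The variable $v$ follows $\pi$. A cell outputs its first bit of the variable of the signal \textsc{Out}.

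The machine appends a square in every sweep. Sweeps take $\Theta(s^2)$ rounds, so $s=O(1+\tau^{1/3})$. On the other hand, $N(j+1)\ge(1+\gamma/2)N(j)$ except with probability $e^{-\Omega(N(j))}$. Thus the noise is $O(n^{-\eta}e^{-\Omega(\tau)})$, while $\theta^{13}\ge\exp(-O(1+\tau^{1/3}))$. For large $n$, the noise bound of Theorem~\ref{thm:ode} holds forever.

Until it has found $w$, the machine does the following in each sweep. At the start of the return pass it copies $v$ into an additional stack register. It then pops one digit per square, at most $s$ in total, and stops if it reaches the end of $\hat w$. It can recognize this end because $\hat w$ is self-delimiting.

No reaction changes $\pi$. By Lemma~\ref{lem:mean}(2), $v$ is therefore within $e^{-\tau}+O((1+\tau)n^{-\eta})$ of the initial fraction. Each copy happens at a time $\tau\ge10s$, and $\tau=O(|\hat w|^3)$ as long as $s\le|\hat w|$. After at most $\min\{s,|\hat w|\}$ pops, the error of the register is at most
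\[
0.01+5^se^{-10s}+O\big(5^{|\hat w|}|\hat w|^3n^{-\eta}\big)+O(s5^s\theta^8)\le0.02
\]
if $C$ is large enough. So all preconditions of Lemma~\ref{lem:instr} hold, and the digits are read correctly. The machine knows $w$ after at most $|\hat w|$ sweeps.

It then simulates $M$, with $O(1)$ sweeps per step, and sets \textsc{Out} to $1$ if $M$ accepts. The first $J$ sweeps take time $O(J^3)$. By Theorem~\ref{thm:ode}(2) and Lemma~\ref{lem:mean}(3), the fraction of cells that output $1$ is within $\theta^7+O(n^{-\eta})\le0.01$ of the signal, except while the signal is being changed.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

We characterized what birth systems compute with high probability. Duplication costs a number of input cells that is at most of order $\log n/\log\log n$, and this loss cannot be avoided. Apart from it, a finite set of pairwise reactions is as powerful as a Turing machine, without leaders, external clocks, or assumptions on which species grow faster. Growth supplies the memory: with division as the only source of cells, time $\Theta(S)$ corresponds to randomized space $\Theta(S)$.

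The results are about possibility. The number of species is a very large constant, and the rate constants of the engineered reactions must have exact ratios. Two questions remain open. For conservative protocols, we bound the gap needed for general predicates only between $\Omega(\log n/\log\log n)$ and $O(\log^4n)$. At constant density, we need a common growth rate, and we do not know whether universality survives unequal rates there.

\begin{thebibliography}{99}

\bibitem{andaur}
V.~Andaur, J.~Burman, M.~F\"ugger, M.~Kushwaha, B.~Manssouri, T.~Nowak, and J.~Rybicki.
Reaching agreement in competitive microbial systems. arXiv:2103.07450.

\bibitem{aadfp}
D.~Angluin, J.~Aspnes, Z.~Diamadi, M.~J. Fischer, and R.~Peralta.
Computation in networks of passively mobile finite-state sensors. \emph{Distributed Computing}, 18(4):235--253, 2006.

\bibitem{aae}
D.~Angluin, J.~Aspnes, and D.~Eisenstat.
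Fast computation by population protocols with a leader. \emph{Distributed Computing}, 21(3):183--199, 2008.

\bibitem{aaer}
D.~Angluin, J.~Aspnes, D.~Eisenstat, and E.~Ruppert.
The computational power of population protocols. \emph{Distributed Computing}, 20(4):279--304, 2007.

\bibitem{ab}
E.~Asarin and A.~Bouajjani.
Perturbed Turing machines and hybrid systems. In \emph{LICS}, 2001.

\bibitem{bb}
M.~Blanc and O.~Bournez.
The complexity of computing in continuous time: space complexity is precision. arXiv:2403.02499.

\bibitem{bfk}
O.~Bournez, P.~Fraigniaud, and X.~Koegler.
Computing with large populations using interactions. In \emph{MFCS}, pages 234--246, 2012.

\bibitem{branicky}
M.~S. Branicky.
Universal computation and other capabilities of hybrid and continuous dynamical systems. \emph{Theoretical Computer Science}, 138(1):67--100, 1995.

\bibitem{cho}
D.-J. Cho, M.~F\"ugger, C.~Hopper, M.~Kushwaha, T.~Nowak, and Q.~Soubeyran.
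Distributed computation with continual population growth. In \emph{DISC}, 2020. arXiv:2003.09972.

\bibitem{dk}
B.~Dudek and A.~Kosowski.
Universal protocols for information dissemination using emergent signals. In \emph{STOC}, 2018.

\bibitem{fages}
F.~Fages, G.~Le~Guludec, O.~Bournez, and A.~Pouly.
Strong Turing completeness of continuous chemical reaction networks and compilation of mixed analog-digital programs. In \emph{CMSB}, pages 108--127, 2017.

\bibitem{fnr}
M.~F\"ugger, T.~Nowak, and J.~Rybicki.
Majority consensus thresholds in competitive Lotka--Volterra populations. In \emph{PODC}, 2024. arXiv:2405.03568.

\bibitem{ggs}
L.~G\k{a}sieniec, T.~Grodzicki, and G.~Stachowiak.
Efficient stable word-RAM simulation by population protocols. arXiv:2611.06178.

\bibitem{vdg}
S.~van de Geer.
Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Annals of Statistics}, 23(5):1779--1801, 1995.

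\bibitem{goss}
S.~Goldwasser, R.~Ostrovsky, A.~Scafuro, and A.~Sealfon.
Population stability: regulating size in the presence of an adversary. In \emph{PODC}, 2018. arXiv:1803.02540.

\bibitem{gcb}
D.~S. Gra\c{c}a, M.~L. Campagnolo, and J.~Buescu.
Computability with polynomial differential equations. \emph{Advances in Applied Mathematics}, 40(3):330--349, 2008.

\bibitem{hh}
X.~Huang and R.~N. Huls.
Computing real numbers with large-population protocols having a continuum of equilibria. arXiv:2206.06594.

\bibitem{ku}
A.~Kosowski and P.~Uzna\'nski.
Population protocols are fast. arXiv:1802.06872.

\bibitem{regot}
S.~Regot et al.
Distributed biological computation with multicellular engineered networks. \emph{Nature}, 469:207--211, 2011.

\bibitem{sz}
M.~Saks and S.~Zhou.
$\mathrm{BP_HSPACE}(S)\subseteq\mathrm{DSPACE}(S^{3/2})$. \emph{Journal of Computer and System Sciences}, 58(2):376--403, 1999.

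\bibitem{ss}
H.~T. Siegelmann and E.~D. Sontag.
On the computational power of neural nets. \emph{Journal of Computer and System Sciences}, 50(1):132--150, 1995.

\bibitem{scwb}
D.~Soloveichik, M.~Cook, E.~Winfree, and J.~Bruck.
Computation with finite stochastic chemical reaction networks. \emph{Natural Computing}, 7(4):615--633, 2008.

\bibitem{tamsir}
A.~Tamsir, J.~J. Tabor, and C.~A. Voigt.
Robust multicellular computing using genetically encoded NOR gates and chemical `wires'. \emph{Nature}, 469:212--215, 2011.

\end{thebibliography}

\end{document}
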